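\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}

\newcommand{\stick}{\textsf{STICK}\xspace}
\newcommand{\stickA}{\textsf{STICK}$_\mathsf{A}$\xspace}
\newcommand{\stickAB}{\textsf{STICK}$_\mathsf{AB}$\xspace}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Recognizing Stick Graphs\\ with One Given Order Greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a stick representation of a bipartite graph $(A \,\dot\cup\, B, E)$, the vertices are vertical and horizontal segments that start on a common line of slope~$-1$, and the edges are their intersections. The problem \stickA asks for such a representation with a prescribed order of the vertical segments. Chaplick et al.\ solved it in $O(|A|\cdot|B|)$ time with a tree structure that encodes many orders at once. Rusu reached linear time through an analysis of forced pairs.

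We show that a greedy rule suffices: go from right to left, and place a horizontal segment whenever this is possible. A single exchange argument proves the rule correct, and counting yields the $O(|A|\cdot|B|)$ bound. With a linked list and queues, the same algorithm runs in linear time, even if the order of the horizontal segments is partially prescribed.
\end{abstract}

\section{Introduction}

A family of geometric objects defines an \emph{intersection graph}, in which two objects are adjacent if they share a point. The \emph{recognition} problem for a type of object asks which graphs arise in this way. We consider \emph{stick graphs}~\cite{CFHW}, whose objects are axis-parallel segments that start on a common line. Recognizing them is NP-complete~\cite{RusuNP}, but the problem becomes tractable once the order of the segments of one direction is known.

\begin{definition}[Stick representation]
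Let $G=(A \,\dot\cup\, B, E)$ be bipartite. A \emph{stick representation} of~$G$ assigns to every vertex a segment, its \emph{stick}, which starts at a \emph{foot point} on the line $y=-x$. The sticks of~$A$ go up, and those of~$B$ go to the right. Two sticks meet if and only if their vertices are adjacent; in particular, parallel sticks are disjoint.
\end{definition}

\begin{definition}[\stickA/\stickAB]
An instance of \stickA consists of~$G$ and a linear order~$\sigma_A$ of~$A$. The question is whether $G$ has a stick representation whose vertical sticks appear from left to right in the order~$\sigma_A$. In \stickAB, the order~$\sigma_B$ of the foot points of~$B$ is prescribed as well.
\end{definition}

Both problems are due to De Luca et al.~\cite{DeLuca}, who solved \stickAB in $O(|A|\cdot|B|)$ time. Their conference paper also proposes a 2-SAT formula for \stickA. That formula has no clauses for transitivity, and Chaplick et al.~\cite{Chaplick} list the complexity of \stickA as unknown prior to their own work.

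Chaplick et al.\ solved \stickAB in linear time and \stickA in $O(|A|\cdot|B|)$ time. For \stickA, they sweep from left to right and store the possible orders of the horizontal sticks in a forest of \emph{semi-ordered trees}, which they restructure at every vertical stick. Disconnected graphs are handled separately. Rusu~\cite{RusuA} later solved \stickA in linear time. She derives forced pairs of foot points by five rules, analyzes the structure of these derivations, and proves that a solution exists exactly if the derived relation is a partial order. Her algorithm computes a \emph{canonical} extension of this order.

\paragraph{Our Contribution.}
We give a short, self-contained proof of the theorem of Chaplick et al.\ on \stickA; see Sections~\ref{sec:feasible} and~\ref{sec:greedy}. The key is the direction of the sweep. Going from right to left, we reach the foot point of a horizontal stick only after all of its neighbors, and placing it never obstructs another horizontal stick. Hence it is enough to keep one partial solution, and no forced pairs need to be derived. Disconnected graphs require no separate argument. In Section~\ref{sec:linear}, we implement the same algorithm in linear time. This reproves Rusu's bound and extends to any set~$P$ of precedence constraints on~$B$, which includes \stickAB; see Table~\ref{tab:results}.

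Several ingredients have precedents. Lemma~\ref{lem:feasible} is a reformulation of the ordering conditions of De Luca et al.~\cite{DeLuca}. The prefix test in Section~\ref{sec:linear} is the counterpart of the suffix test of Chaplick et al.~\cite{Chaplick}, with the roles of $A$ and~$B$ exchanged. The idea of keeping each foot point of~$B$ as close to its neighbors as possible underlies Rusu's canonical orders~\cite{RusuA}. Our counters work like those in topological sorting~\cite{Kahn}. What we add is the greedy rule and its proof by Lemma~\ref{lem:exchange}.

\begin{table}[tb]
\centering
\caption{Running times, with $N=|A|+|B|+|E|$.}
\label{tab:results}
\begin{tabular}{@{}lll@{}}
\toprule
given & earlier work & greedy algorithm\\
\midrule
$\sigma_A$ & $O(|A|\cdot|B|)$~\cite{Chaplick} & $O(|A|\cdot|B|)$ (Theorem~\ref{thm:main})\\
 & $O(N)$~\cite{RusuA} & $O(N)$ (Theorem~\ref{thm:linear})\\
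$\sigma_A$, $\sigma_B$ & $O(N)$~\cite{Chaplick} & $O(N)$ (Corollary~\ref{cor:partial})\\
$\sigma_A$, $P$ & -- & $O(N+|P|)$ (Corollary~\ref{cor:partial})\\
\bottomrule
\end{tabular}
\end{table}

\section{Placing Sticks from Right to Left}

We first describe the solutions of \stickA as vertex orders (Section~\ref{sec:feasible}). Then we present the algorithm (Section~\ref{sec:greedy}) and speed it up (Section~\ref{sec:linear}). Throughout, $G$ is given by adjacency lists, and $A$ and~$B$ are nonempty, since otherwise the problem is trivial. For vertices of~$A$, the words \emph{first}, \emph{later}, and \emph{last} refer to~$\sigma_A$.

\subsection{Tool: Feasible Orders}
\label{sec:feasible}

A vertex $a\in A$ is a \emph{hole} of $b\in B$ if $b$ is not adjacent to~$a$ but is adjacent to a later vertex of~$A$. This notion depends only on the input. Now let $S\subseteq A\cup B$; think of the sticks that have been placed so far.
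\begin{itemize}
\item A vertex $a\in A\cap S$ is \emph{open} for~$S$ if it has a neighbor outside~$S$.
\item A vertex $b\in B\setminus S$ is \emph{ready} for~$S$ if all of its neighbors are in~$S$ and none of its holes is open for~$S$.
\end{itemize}
A linear order of $A\cup B$ is \emph{feasible} if it extends~$\sigma_A$ and every $b\in B$ is ready for the set of vertices that follow~$b$.

\begin{lem}
\label{lem:feasible}
The foot points of any stick representation that respects~$\sigma_A$ form a feasible order. Conversely, given a feasible order, a stick representation with its foot points in this order can be built in $O(|A|+|B|+|E|)$ time.
\end{lem}

\begin{proof}
Let the stick of a vertex~$v$ have foot point $(x_v,-x_v)$ and length~$\ell_v$. The only possible common point of $a\in A$ and $b\in B$ is $(x_a,-x_b)$. So these two sticks meet if and only if
\begin{equation}
\label{eq:meet}
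0\le x_a-x_b\le\min\{\ell_a,\ell_b\}.
\end{equation}

Given a representation, sort the vertices by~$x_v$. If a horizontal and a vertical stick share their foot point, put the horizontal one first. By~\eqref{eq:meet}, every $b\in B$ precedes its neighbors. Suppose that a hole~$a$ of~$b$ is open for the set of vertices following~$b$. Then $a$ follows~$b$ and has a neighbor~$b'$ that precedes~$b$. Moreover, $b$ has a neighbor~$a'$ later than~$a$. Thus $x_{b'}\le x_b\le x_a\le x_{a'}$, and
\[
x_a-x_b\le x_a-x_{b'}\le\ell_a,
\qquad
x_a-x_b\le x_{a'}-x_b\le\ell_b .
\]
By~\eqref{eq:meet}, the sticks of $a$ and~$b$ meet, although $a$ is a hole of~$b$. This contradiction shows that the order is feasible.

Given a feasible order, let $x_v\in\{1,2,\dots\}$ be the position of~$v$. Let $\ell_v$ be the maximum of $|x_u-x_v|$ over the neighbors~$u$ of~$v$, or $1/2$ if $v$ is isolated. These values take linear time to compute. Parallel sticks are disjoint. Since every $b\in B$ precedes its neighbors, adjacent vertices satisfy~\eqref{eq:meet}. Suppose that nonadjacent vertices $a\in A$ and $b\in B$ satisfy~\eqref{eq:meet}, too. Then $a$ follows~$b$, and $\ell_a,\ell_b\ge x_a-x_b\ge1$. So the farthest neighbor of~$a$ precedes~$b$, and the farthest neighbor of~$b$ follows~$a$. Hence $a$ is a hole of~$b$ that is open for the set of vertices following~$b$, contrary to feasibility.
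\end{proof}

In the following, we identify a sequence of vertices with its vertex set when we speak of open and ready vertices.

\begin{lem}
\label{lem:exchange}
Let $\tau$ be a suffix of a feasible order, and let $b\in B$ be ready for~$\tau$. If $b$ is moved to the position immediately before~$\tau$, the order remains feasible.
\end{lem}

\begin{proof}
The order of~$A$ does not change, and $b$ is ready at its new position. Consider any other vertex $c\in B$, and let $S$ be the set of vertices that followed~$c$ before the move. Since $b$ does not move left, the set following~$c$ is now $S$ or $S\cup\{b\}$. Both sets contain the neighbors of~$c$. As $b\notin A$, every vertex that is open for $S\cup\{b\}$ is also open for~$S$. So $c$ is still ready.
\end{proof}

\subsection{Solving \stickA in $O(|A|\cdot|B|)$ time}
\label{sec:greedy}

\paragraph{Algorithm.}
We grow a sequence~$\tau$, which is initially empty, and call its vertices \emph{placed}. From now on, ``open'' and ``ready'' refer to the current~$\tau$. As long as there is an unplaced vertex, we apply the first of the following rules that is applicable.
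\begin{enumerate}
\item[(R1)] If some vertex of~$B$ is ready, prepend any such vertex to~$\tau$.
\item[(R2)] If some vertex of~$A$ is unplaced, prepend the last such vertex to~$\tau$.
\item[(R3)] Reject the instance.
\end{enumerate}
When all vertices are placed, we output the representation that Lemma~\ref{lem:feasible} builds from~$\tau$.

\paragraph{Correctness.}
If the algorithm places all vertices, then $\tau$ extends~$\sigma_A$, and each vertex of~$B$ was ready when it was placed. So $\tau$ is feasible, and the output is a solution.

Conversely, suppose that the instance has a solution. We claim that $\tau$ is always a suffix of some feasible order. Initially, this holds by Lemma~\ref{lem:feasible}. Rule~(R1) preserves the claim by Lemma~\ref{lem:exchange}. If (R1) is not applicable, take a feasible order with suffix~$\tau$, and consider its vertex immediately before~$\tau$. This vertex is not in~$B$, because it would then be ready. Hence it is the last unplaced vertex of~$A$, and (R2) prepends exactly this vertex. Thus the claim is preserved, and the algorithm never rejects.

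\paragraph{Running time.}
We compute the bipartite adjacency matrix and the last neighbor of each vertex of~$B$, so that we can test for a neighbor or a hole in constant time. For each $a\in A$, we count its unplaced neighbors, which tells us when $a$ ceases to be open. This takes $O(|A|+|B|+|E|)$ time in total.

For each $b\in B$, we count its unplaced neighbors plus its open holes. An unplaced vertex is ready exactly if this counter is zero. The counters change only when a vertex of~$A$ is placed or ceases to be open, so there are at most $2|A|$ such events. At the start and at each event, we spend $O(|B|)$ time to update all counters and to list the ready vertices. This completes the proof of the theorem of Chaplick et al.

\begin{thm}
\label{thm:main}
In $O(|A|\cdot|B|)$ time, one can decide an instance of \stickA and, if the answer is yes, construct a representation.
\end{thm}

\subsection{Solving \stickA in $O(|A|+|B|+|E|)$ time}
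\label{sec:linear}

We keep the algorithm and its correctness proof. Only the search for a ready vertex has to become faster.

\paragraph{Overview.}
We store the open vertices in a doubly linked list~$L$, sorted by~$\sigma_A$. Rule~(R2) inserts the placed vertex at the front of~$L$, unless it is isolated. When (R1) places~$b$, we delete from~$L$, one at a time, the neighbors of~$b$ that have no unplaced neighbor left. All of this takes linear time in total.

Every placed neighbor of an unplaced vertex is open. Therefore, between two steps of the algorithm,
\begin{center}
\emph{an unplaced $b\in B$ is ready if and only if its neighbors form a prefix of~$L$.}
\end{center}
For example, let $\sigma_A=(a_1,\dots,a_4)$, let $b$ have neighbors $a_2,a_4$, and let $b'$ have neighbors $a_1,a_2,a_3$. No vertex is ready until $L=(a_1,a_2,a_3,a_4)$. Then we place~$b'$, which leaves $L=(a_2,a_4)$, and now $b$ is ready.

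A \emph{link} of~$b$ is a pair $(a,a')$ of neighbors of~$b$ such that $a'$ is the next neighbor of~$b$ after~$a$ in~$\sigma_A$. The link is \emph{tight} if $a'$ is the successor of~$a$ in~$L$. So an unplaced vertex is ready if and only if all of its links are tight and its first neighbor, if it has one, is at the front of~$L$. A tight link of~$b$ stays tight until $b$ is placed, since both of its ends stay open and we insert only at the front. Hence each link needs to be processed only once.

\paragraph{Data structure.}
For each $a\in A$, a queue~$Q_a$ holds the pairs $(a',b)$ such that $(a,a')$ is a link of~$b$ that has not yet become tight. The queue is sorted by the position of~$a'$ in~$\sigma_A$. To fill the queues in linear time, we go through the vertices $a'\in A$ in the order~$\sigma_A$. For each neighbor~$b$ of~$a'$, we append $(a',b)$ to~$Q_a$, where $a$ is the previously visited neighbor of~$b$, if there is one.

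Each $b\in B$ has a counter for its pairs that are still in the queues. As soon as this counter is zero, we put $b$ into a bucket attached to its first neighbor, where it stays until it is placed. The isolated vertices of~$B$ share one extra bucket. The ready vertices are then exactly those in the extra bucket and those in the bucket of the front vertex of~$L$. So we can find one in constant time, if any exists.

\paragraph{Updates and running time.}
An insertion into~$L$ or a deletion from~$L$ gives at most one vertex~$a$ a new successor~$a'$. The links that become tight correspond to the pairs of the form $(a',b)$ in~$Q_a$. We claim that these pairs are at the front of~$Q_a$.

Let $(a'',b)$ be any pair in~$Q_a$. Then $b$ is unplaced, since one of its links has not yet become tight. The vertex~$a''$ is placed, since it is later than the placed vertex~$a$. So $a''$ is open and lies behind~$a$ in~$L$. Hence $a''$ equals~$a'$ or is later than~$a'$, which proves the claim.

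We therefore remove pairs from the front of~$Q_a$ as long as their first entry is~$a'$, and we decrease the corresponding counters. The list~$L$ changes at most $2|A|$ times, and each of the at most $|E|$ pairs is removed at most once. We obtain Rusu's bound.

\begin{thm}
\label{thm:linear}
The task of Theorem~\ref{thm:main} can be carried out in $O(|A|+|B|+|E|)$ time.
\end{thm}

The argument also allows for constraints on the order of~$B$.

\begin{cor}
\label{cor:partial}
Suppose that an instance of \stickA comes with a set $P\subseteq B\times B$, where $(b,c)\in P$ requires the foot point of~$b$ to be left of that of~$c$. In $O(|A|+|B|+|E|+|P|)$ time, one can find a representation that respects $\sigma_A$ and~$P$, or report that none exists. In particular, \stickAB can be solved in linear time.
\end{cor}

\begin{proof}
For $b$ to be ready for~$S$, require in addition that $c\in S$ whenever $(b,c)\in P$. The feasible orders are now the previously feasible orders that respect~$P$. Lemma~\ref{lem:feasible} carries over because it preserves the order of the foot points. Lemma~\ref{lem:exchange} carries over because the new condition persists when $S$ grows. Hence the algorithm remains correct. In the implementation, the counter of~$b$ additionally counts the pairs $(b,c)\in P$ with $c$ unplaced, and every vertex, isolated or not, enters its bucket only when its counter is zero. This costs $O(|P|)$ extra time. For \stickAB, let $P$ consist of the consecutive pairs of~$\sigma_B$.
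\end{proof}

\section{Open Problems}

Our algorithm returns one solution, whereas semi-ordered trees are designed to describe all admissible orders of~$B$. Does the greedy view lead to an equally simple description of all these orders?

The proof uses that stick lengths may be chosen freely. With prescribed lengths, \stickA is NP-complete~\cite{Chaplick}, a result that we have not revisited. Between these two settings lies the problem of minimizing the total stick length for a given~$\sigma_A$, for which Rusu~\cite{RusuA} obtained partial results. It would be interesting to know whether an exchange argument helps there, too.

\end{document}
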